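\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{\bf\Large A note on the monochromatic connectivity conjecture\\ of Liu, Morris and Prince}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(n,r,k)$ be the largest order of a monochromatic $k$-connected subgraph that is guaranteed in every $r$-edge-colouring of $K_n$. Studying a question of Bollob\'as, Liu, Morris and Prince (2009) conjectured that $m(n,r,k)=(n-k+1)/(r-1)$ for all $n>2r(k-1)$, provided that $r-1$ is a prime power and $(r-1)^2$ divides $n-r(k-1)$. We prove this formula for $n\ge 100r^3(k-1)$. We also show that, for $r\ge48$ and $k>r^3$, it fails throughout the range $2r(k-1)<n\le (r-1)^3(k-1)/24$. So the conjecture is true for large $n$, but its threshold has order $r^3k$ rather than $rk$.

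The proof rests on a stability theorem for systems of partitions. The same theorem shows that every $r$-edge-coloured $n$-vertex graph of minimum degree at least $(1-\frac1{25r^2})n$ has a monochromatic component of order at least $n/(r-1)$. This improves the allowed loss in degree from order $r^{-3}$ to order $r^{-2}$.
\end{abstract}

\section{Introduction}\label{SEC:Intro}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any set of fewer than $k$ vertices. An \emph{$r$-colouring} of a graph assigns one of the colours $1,\dots,r$ to each edge.

A classical theorem of Gy\'arf\'as~\cite{Gya77}, proved also by F\"uredi~\cite{Fur81}, says that every $r$-colouring of $K_n$ has a monochromatic component on at least $n/(r-1)$ vertices. Blow-ups of an affine plane of order $r-1$ attain this bound. Bollob\'as asked what happens when connectedness is replaced by $k$-connectedness; see~\cite{LMP09} and the survey~\cite{Gya11}. Define
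\[
 m(n,r,k):=\min_{\chi}\ \max\{|V(H)| : H\subseteq K_n \text{ is $k$-connected and monochromatic under }\chi\},
\]
where $\chi$ ranges over the $r$-colourings of $K_n$ and the maximum of the empty set is $0$. In~\cite{LMP09} this quantity is denoted by $m(n,r,1,k)$.

For two colours, Bollob\'as and Gy\'arf\'as~\cite{BG08} conjectured that $m(n,2,k)=n-2k+2$ whenever $n>4(k-1)$. Liu, Morris and Prince~\cite{LMP09} proved this for $n\ge13k-15$, and Lo, Wu and Xie~\cite{LWX} later found that the correct threshold is close to $5k$. For more colours, the following bounds are known.

\begin{theorem}[\cite{LMP09}]\label{THM:LMP}
For all $r\ge3$ we have $m(n,r,k)\ge \frac{n}{r-1}-11(k^2-k)r$. If $r-1$ is a prime power and $n-r(k-1)$ is a positive multiple of $(r-1)^2$, then $m(n,r,k)\le\frac{n-k+1}{r-1}$.
\end{theorem}

Liu, Morris and Prince conjectured that their upper bound is the truth.

\begin{conjecture}[\cite{LMP09}]\label{CONJ:LMP}
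Let $r\ge3$ and $n\ge 2r(k-1)+1$. If $r-1$ is a prime power and $(r-1)^2$ divides $n-r(k-1)$, then
\[
 m(n,r,k)=\frac{n-k+1}{r-1}.
\]
\end{conjecture}

The case $k=1$ is the theorem of Gy\'arf\'as. The case $r=3$, $n\ge480k$ was settled in~\cite{LMP09}. As far as we know, the formula had not been proved for any $r\ge4$ and $k\ge2$, however large $n$ is. Our main result proves it for all $r$ and $k$, with a bound on $n$ that is linear in $k$. The lower bound needs no arithmetic assumption.

\begin{theorem}\label{THM:main}
Let $r\ge3$, $k\ge2$ and $n\ge100r^3(k-1)$. Then
\[
 m(n,r,k)\ge\frac{n-k+1}{r-1}.
\]
In particular, Conjecture~\ref{CONJ:LMP} holds for $n\ge100r^3(k-1)$.
\end{theorem}

The factor $r^3$ cannot be avoided.

\begin{theorem}\label{THM:counter}
Suppose that $r-1\ge47$ is a prime power.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $k\ge3$ there is an $n\ge (r-1)^3(k-1)/24$ such that $m(n,r,k)\le\frac{n-2k+2}{r-1}$.
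\item If $k>r^3$, then $m(n,r,k)<\frac{n-k+1}{r-1}$ for every $n$ with $2r(k-1)<n\le (r-1)^3(k-1)/24$.
\end{enumerate}
\end{theorem}

The interval in (ii) contains many values of $n$ that meet the divisibility condition, so Conjecture~\ref{CONJ:LMP} is false in its stated range. Moreover, for these $r$ and all $k\ge3$, the two theorems show that the point from which the inequality of Theorem~\ref{THM:main} holds is $\Theta(r^3k)$, with absolute implied constants. We do not determine the best constant, and our counterexamples do not cover $k=2$ or small $r$.

We deduce Theorem~\ref{THM:main} from a statement about partitions, in which graphs play no role. In an affine plane of order $q$, the only way to cover all points by $q$ lines is to take a parallel class. The next theorem says that this remains true for any $q+1$ partitions with small parts that cover almost all pairs.

Let $\cP_1,\dots,\cP_r$ be partitions of a set $V$. Call an ordered pair $(x,y)\in V^2$ \emph{missing} if no part of any $\cP_c$ contains both $x$ and $y$. Parts of different partitions are treated as different objects, even if they coincide as sets.

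\begin{theorem}\label{THM:partitions}
Let $q\ge2$ and $r=q+1$. Let $\cP_1,\dots,\cP_r$ be partitions of an $n$-element set $V$ into parts of size at most $n/q$, with at most $n^2/(25r^2)$ missing ordered pairs. In each $\cP_c$ fix $q$ largest parts and call them its \emph{lines}. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All but at most $4n/(25r)$ elements of $V$ lie in a line of every partition.
\item Let $\cL$ be a family of at most $q$ lines, other than the family of all lines of a single partition. Then more than $n/(5r)$ elements of $V$ lie in no member of $\cL$.
\end{enumerate}
\end{theorem}

The strategy comes from the work of Hou, Hou, Liu, Zeng and Zhang~\cite{HHLZZ26} on $3$-graphs with $K_{t+1}$-free links. They replace every link by a vertex partition, at the cost of few exceptional pairs, and then compare the partitions with each other. A weighted average of the errors locates a part on which some link is denser than Tur\'an's theorem permits.

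Here the colour classes take the place of the links. The partitions are supplied by a variant of Mader's argument~\cite{Mad72}, rather than by a stability theorem for cliques. The comparison again ends with a density bound inside single parts. If a family $\cL$ as in (ii) covered nearly everything, then on its members the partitions would have too few parts available, and too many pairs would be covered twice. Counting such pairs by convexity is a standard device for codes and nets, as in the Plotkin and Johnson bounds. We use no result of~\cite{HHLZZ26} directly.

Theorem~\ref{THM:partitions} also applies to host graphs that are not complete. Gy\'arf\'as and S\'ark\"ozy~\cite{GS17} asked for the largest $\gamma=\gamma(r)$ such that the bound $n/(r-1)$ on monochromatic components holds in all $n$-vertex graphs of minimum degree at least $(1-\gamma)n$. They showed that $\gamma$ is at least of order $r^{-9}$. DeBiasio, Krueger and S\'ark\"ozy~\cite{DKS20} improved this to order $r^{-5}$, and F\"uredi and Luo~\cite{FL21} showed that $\gamma=\frac1{6(r-1)^3}$ suffices. We gain another factor of order $r$.

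\begin{theorem}\label{THM:degree}
Let $r\ge3$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\left(1-\frac1{25r^2}\right)n$. Then every $r$-colouring of $G$ has a monochromatic component on at least $n/(r-1)$ vertices.
\end{theorem}

This is stronger than the bound of~\cite{FL21} for all $r\ge7$. The known constructions~\cite{GS17,DK23} only give $\gamma=O(1/r)$, so the order of $\gamma$ remains open.

\paragraph{Organization of the paper.}
Section~\ref{SEC:Constructions} describes the colourings behind Theorem~\ref{THM:counter}. Section~\ref{SEC:Partitions} contains the proof of Theorem~\ref{THM:partitions}. Theorems~\ref{THM:main} and~\ref{THM:degree} are derived from it in Sections~\ref{SEC:Main} and~\ref{SEC:Degree}. Throughout we write
\[
 q:=r-1\qquad\text{and}\qquad h:=k-1,
\]
and $G_c$ denotes the spanning subgraph formed by the edges of colour $c$.

\section{Upper bound constructions}\label{SEC:Constructions}

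The colourings below depend on a parameter $t$. For $t=0$ they are the colourings of Liu, Morris and Prince, which give the upper bound in Theorem~\ref{THM:LMP}. The new feature for $t>0$ is that two lines of the plane are each split in two. The edges across each split are moved into other colours, where they are hidden behind small vertex cuts.

\begin{proposition}\label{PROP:construction}
Let $q$ be a prime power and let $h,s\ge1$ and $t$ be integers. Suppose that either $t=0$, or
\begin{equation}\label{EQ:parameters}
 2\le t\le\min\{h,s\}\qquad\text{and}\qquad 12s\le(q-17)t .
\end{equation}
Put $n:=q^2s+r(h+t)$. Then
\[
 m(n,r,k)\le qs+h+t=\frac{n-h-t}{q}.
\]
\end{proposition}

\begin{proof}
Take an affine plane of order $q$ and number its parallel classes $1,\dots,r$. For $i\in\{1,2\}$, fix a line $\ell_i$ of class $i$. The vertex set is the disjoint union of the following sets:
\begin{itemize}
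\item \emph{hubs} $C_1,C_2$ of size $h$ and $C_3,\dots,C_r$ of size $h-t$;
\item a set $V_p$ of size $s$ for every point $p$;
\item a set $W^i_p$ of size $t$ for every $i\in\{1,2\}$ and $p\in\ell_i$.
\end{itemize}
The number of vertices is $2h+(q-1)(h-t)+q^2s+2qt=n$.

We say that the vertices of $V_p$, $W_p^1$ and $W_p^2$ \emph{lie over} $p$. Put $W^i:=\bigcup_{p\in\ell_i}W_p^i$. For a line $\ell$, let $U_\ell$ be the set of vertices lying over points of $\ell$. Since non-parallel lines meet exactly once, $|U_\ell|=qs+2t$ if $\ell$ has class at least $3$, and $|U_\ell\setminus W^i|=qs+t$ if $\ell$ has class $i\in\{1,2\}$.

Start from the following colouring.
\begin{itemize}
\item An edge meeting a hub gets the least $c$ for which it meets $C_c$.
\item An edge whose ends lie over the same point gets colour $r$.
\item An edge whose ends lie over distinct points gets the class of the line through these points.
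\end{itemize}

If $t>0$, we recolour some edges. Put $b:=\lceil (s+t)/\lfloor t/2\rfloor\rceil$. As $\lfloor t/2\rfloor\ge t/3$, condition~\eqref{EQ:parameters} gives $4b\le 12s/t+16\le r-2$. Hence there is an injection
\[
 \kappa:\{1,2\}\times\{1,2\}\times\{1,\dots,b\}\to\{3,\dots,r\}.
\]
For $i\in\{1,2\}$ and $p\in\ell_i$, split $W_p^i$ into sets $A_p^{i,1},A_p^{i,2}$ of size at most $\lceil t/2\rceil$. At most $s+t$ other vertices lie over $p$. Split them into possibly empty sets $B_p^{i,1},\dots,B_p^{i,b}$ of size at most $\lfloor t/2\rfloor$. For distinct $p,p'\in\ell_i$, the edges between $A_p^{i,\alpha}$ and $B_{p'}^{i,\beta}$ currently have colour $i$. Give them colour $\kappa(i,\alpha,\beta)$ instead.

Let $H$ be a $k$-connected subgraph of colour $c$ in the final colouring. A vertex in a hub other than $C_c$ has all its $G_c$-neighbours in $C_c$. It has degree at most $h$ in $G_c$, so it is not in $H$.

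Suppose that $c\in\{1,2\}$. After the recolouring, $G_c-C_c$ has no edge leaving $W^c$, and no edge leaving a set $U_\ell\setminus W^c$ with $\ell$ of class $c$. Since $|C_c|=h$, the graph $H-C_c$ is connected, and so it lies in one of these sets. Therefore
\[
 |V(H)|\le h+\max\{qt,\,qs+t\}=qs+h+t.
\]

Suppose that $c\ge3$. For each line $\ell$ of class $c$ we define a set $S_\ell\subseteq U_\ell$. If $t>0$ and $c=\kappa(i,\alpha,\beta)$, let $p$ be the common point of $\ell$ and $\ell_i$, and put $S_\ell:=A_p^{i,\alpha}\cup B_p^{i,\beta}$. Otherwise put $S_\ell:=\emptyset$. Then $|S_\ell|\le t$, and every edge of colour $c$ between $U_\ell$ and $U_{\ell'}$, for distinct lines $\ell,\ell'$ of class $c$, joins $S_\ell$ to $S_{\ell'}$. So the set $C_c\cup S_\ell$, of size at most $h$, separates $U_\ell\setminus S_\ell$ from the rest of $G_c$.

If $H$ meets some $U_\ell\setminus S_\ell$, it follows that $V(H)\subseteq U_\ell\cup C_c$, a set of size $qs+h+t$. If not, then $V(H)\subseteq C_c\cup\bigcup_\ell S_\ell$, a set of size at most $h-t+qt\le qs+h+t$.
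\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:counter}]
For (i), take $t:=h\ge2$ and $s:=\lfloor (q-17)h/12\rfloor$. Then~\eqref{EQ:parameters} holds. Since $h\ge2$ and $q\ge47$, we have $s\ge(q-23)h/12\ge qh/24$. Thus Proposition~\ref{PROP:construction} gives an $n\ge q^3h/24$ with $m(n,r,k)\le(n-2h)/q$.

For (ii), we have $h\ge r^3$. Put
\[
 N:=n-rh>r^4,\qquad t:=\min\{h,\lfloor N/r^2\rfloor\},\qquad s:=\left\lceil\frac{N-rt}{q^2}\right\rceil .
\]
Then $t\ge r^2$. Also $s\ge t$, because $N-rt\ge(r^2-r)t\ge q^2t$. For the last condition in~\eqref{EQ:parameters}, note that $s\le N/q^2+1$. If $t=h$, this gives $s\le qh/24+1\le(q-17)t/12$. Otherwise $N<r^2(t+1)$, and so
\[
 s\le (r/q)^2(t+1)+1\le 2t\le(q-17)t/12 .
\]

The number $n':=q^2s+r(h+t)$ satisfies $n\le n'<n+q^2$. Restricting colourings shows that $m(n,r,k)$ is non-decreasing in $n$. Using $t\ge q^2$, we conclude that
\[
 m(n,r,k)\le m(n',r,k)\le\frac{n'-h-t}{q}<\frac{n-h}{q}. \qedhere
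\]
\end{proof}

\section{Proof of Theorem~\ref{THM:partitions}}\label{SEC:Partitions}

The proof estimates one quantity, the amount by which pairs are covered more than once. Its value is essentially fixed by the sizes of the parts. We bound it from below twice: first inside the parts of one well-chosen partition, and then inside the members of $\cL$.

\begin{proof}[Proof of Theorem~\ref{THM:partitions}]
Put $\varepsilon:=1/(25r^2)$, and write $\mu(X):=|X|/n$ for $X\subseteq V$. For a part $P$ of any of the partitions, let
\[
 d(P):=1-q\mu(P)\in[0,1].
\]
Define
\[
 \theta_c:=\sum_{P\in\cP_c}\mu(P)\,d(P)\qquad\text{and}\qquad\Theta:=\sum_{c=1}^r\theta_c ,
\]
so that $\sum_{P\in\cP_c}\mu(P)^2=(1-\theta_c)/q$.

For $(x,y)\in V^2$, let $\lambda(x,y)$ be the number of partitions in which $x$ and $y$ share a part, and set
\[
 D:=\frac1{n^2}\sum_{(x,y)\in V^2}\max\{\lambda(x,y)-1,\,0\}.
\]
The average of $\lambda$ is $(r-\Theta)/q$, and $\lambda$ vanishes on at most $\varepsilon n^2$ pairs. Hence
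\begin{equation}\label{EQ:D_upper}
 D\le\frac{r-\Theta}{q}-1+\varepsilon=\frac{1-\Theta}{q}+\varepsilon .
\end{equation}

\begin{claim}\label{CLAIM:Theta}
We have $\Theta\le4r\varepsilon$.
\end{claim}

\begin{proof}
Relabel the partitions so that $\theta_1\le\Theta/r$, and put $T:=\Theta-\theta_1\ge q\Theta/r$. Since $D\ge0$, inequality~\eqref{EQ:D_upper} gives $\Theta\le1+q\varepsilon$. As $r\ge3$, it follows that $\theta_1\le1/2$.

Fix $c\ne1$. For $P\in\cP_1$ and $P'\in\cP_c$ we have
\[
 \mu(P\cap P')^2\ge2\mu(P\cap P')\mu(P)\mu(P')-\mu(P)^2\mu(P')^2
\]
and $q^2\mu(P)\mu(P')\ge1-d(P)-d(P')$. Summing over $P$ and $P'$, we obtain
\begin{align*}
 q^2\sum_{P\in\cP_1}\sum_{P'\in\cP_c}\mu(P\cap P')^2
 &\ge2(1-\theta_1-\theta_c)-(1-\theta_1)(1-\theta_c)\\
 &=1-\theta_1-\theta_c-\theta_1\theta_c .
\end{align*}

Now sum over the $q$ indices $c\neq1$. On the left, a pair $(x,y)$ inside a part of $\cP_1$ is counted $\lambda(x,y)-1$ times, and no other pair is counted. So the total is at most $q^2D$, and by~\eqref{EQ:D_upper},
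\[
 q-q\theta_1-T-\theta_1T\le q^2D\le q-q\theta_1-qT+q^2\varepsilon .
\]
This says that $(q-1-\theta_1)T\le q^2\varepsilon$. Since $q-1-\theta_1\ge q-\frac32\ge q/4$, we get $T\le4q\varepsilon$, and therefore $\Theta\le4r\varepsilon$.
\end{proof}

Let $\rho_c$ be the measure of the set of elements that lie in no line of $\cP_c$.

\begin{claim}\label{CLAIM:rho}
For every $c$ we have $\rho_c\le\theta_c$.
\end{claim}

\begin{proof}
Let $\alpha$ be the measure of a smallest line of $\cP_c$. The values of $d$ on the $q$ lines of $\cP_c$ add up to $q\rho_c$, so the lines contribute at least $\alpha q\rho_c$ to $\theta_c$. Every other part $P$ has $d(P)\ge1-q\alpha$, so the other parts contribute at least $(1-q\alpha)\rho_c$. These two amounts add up to $\rho_c$.
\end{proof}

The two claims give $\sum_c\rho_c\le\Theta\le4/(25r)$, which proves (i).

We turn to (ii). If $|\cL|<q$, we can enlarge $\cL$ to a family of $q$ lines that involves at least two partitions, and this only shrinks the uncovered set. So assume that $\cL=\{L_1,\dots,L_q\}$, where $L_i$ is a line of $\cP_{c_i}$. Let $b_c$ be the number of indices $i$ with $c_i=c$. Then
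\[
 \sum_{c=1}^r b_c=q\qquad\text{and}\qquad0\le b_c\le q-1\quad\text{for all }c .
\]
Put $X_i:=L_i\setminus(L_1\cup\dots\cup L_{i-1})$, and let $\zeta:=1-\mu(L_1\cup\dots\cup L_q)$. For each $c$, define
\[
 \sigma_c:=\sum_{i:\,c_i\ne c}\ \sum_{L}\mu(X_i\cap L)^2,
\]
where $L$ runs over the lines of $\cP_c$ that are not in $\cL$.

\begin{claim}\label{CLAIM:sigma}
For every $c$ we have
\[
 \sigma_c\ge\frac1{q^2}-\frac2q\cdot\frac{\rho_c+\zeta}{q-b_c}.
\]
\end{claim}

\begin{proof}
The sum defining $\sigma_c$ involves $(q-b_c)^2$ pairwise disjoint sets $X_i\cap L$. Let $Y$ be their union. The lines of $\cP_c$ outside $\cL$ have total measure at least $1-\rho_c-b_c/q$. An element of one of these lines lies in no other line of $\cP_c$, so it belongs to $Y$ as soon as it is covered by $\cL$. Hence
\[
 \frac{\mu(Y)}{q-b_c}\ge\frac1q-\frac{\rho_c+\zeta}{q-b_c}.
\]
By the Cauchy--Schwarz inequality, $\sigma_c\ge\bigl(\mu(Y)/(q-b_c)\bigr)^2$. The claim follows, since $z^2\ge u^2-2uv$ whenever $z,u,v\ge0$ and $z\ge u-v$.
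\end{proof}

Two elements $x,y$ of the same set $X_i$ share a part of $\cP_{c_i}$. So the pair $(x,y)$ is counted at most $\lambda(x,y)-1$ times in $\sum_c\sigma_c$. The sets $X_i$ are disjoint, and thus $\sum_c\sigma_c\le D$.

Next, $1/(q-b)\le(1+b)/q$ for $0\le b\le q-1$. Consequently
\[
 \sum_{c=1}^r\frac1{q-b_c}\le2+\frac1q,
 \qquad\text{while}\qquad
 \sum_{c=1}^r\frac{\rho_c}{q-b_c}\le\Theta
\]
by Claim~\ref{CLAIM:rho}. Summing Claim~\ref{CLAIM:sigma} over all $c$ and comparing with~\eqref{EQ:D_upper}, we find that
\[
 \frac{q+1}{q^2}-\frac{2\Theta}{q}-\frac2q\left(2+\frac1q\right)\zeta\le\frac{1-\Theta}{q}+\varepsilon .
\]
After multiplication by $q^2$ this becomes
\[
 1\le q^2\varepsilon+q\Theta+(4q+2)\zeta .
\]
By Claim~\ref{CLAIM:Theta}, $q^2\varepsilon+q\Theta<5r^2\varepsilon=1/5$. Therefore $4r\zeta>4/5$, that is, $\zeta>1/(5r)$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:Main}

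To apply Theorem~\ref{THM:partitions}, we must approximate each colour class by a partition. The following lemma does this. Its induction follows Mader's proof~\cite{Mad72} that dense graphs have $k$-connected subgraphs, with some extra bookkeeping of the overlaps.

\begin{lemma}\label{LEM:partition}
Let $k\ge2$, and let $G$ be a graph on $n\ge2h$ vertices. Then $V(G)$ has a partition such that at most $2hn$ edges join different parts, and every part with more than one vertex is contained in a $k$-connected subgraph of $G$.
\end{lemma}

\begin{proof}
We first find a possibly empty family $\cB$ of vertex sets, each of size more than $2h$ and each inducing a $k$-connected graph, with the following two properties. Write $w(\cB'):=\sum_{B\in\cB'}(|B|-h)$.
\begin{enumerate}[label=(\alph*)]
\item Every non-empty $\cB'\subseteq\cB$ satisfies $w(\cB')\le\bigl|\bigcup_{B\in\cB'}B\bigr|-h$.
\item At most $2h\,(n-h-w(\cB))$ edges of $G$ lie inside no member of $\cB$.
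\end{enumerate}

We use induction on $n$. For $n=2h$ the empty family works, since $\binom{2h}2\le2h^2$. Let $n>2h$. If some vertex $v$ has degree at most $2h$, the family for $G-v$ also works for $G$. If $G$ is $k$-connected, take $\cB=\{V(G)\}$.

In the remaining case, $\delta(G)>2h$ and $V(G)=V_1\cup V_2$, where $V_1,V_2$ are proper subsets, $|V_1\cap V_2|\le h$, and every edge lies inside $V_1$ or $V_2$. Each $V_i$ contains some vertex together with all its neighbours, so $|V_i|>2h$. Let $\cB_i$ be the family for $G[V_i]$, and put $\cB:=\cB_1\cup\cB_2$. The two families have no common member, as $|V_1\cap V_2|\le h$.

Property (b) follows by adding the two bounds, since $|V_1|+|V_2|-2h\le n-h$. Property (a) is inherited if $\cB'$ lies within one $\cB_i$. Otherwise, let $U_i\subseteq V_i$ be the union of the members of $\cB'\cap\cB_i$. Then
\[
 w(\cB')\le|U_1|+|U_2|-2h\le|U_1\cup U_2|-h .
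\]
This completes the induction.

Now list the members of $\cB$ as $B_1,\dots,B_p$ in order of non-increasing size. Put $P_i:=B_i\setminus(B_1\cup\dots\cup B_{i-1})$ and $o_i:=|B_i|-|P_i|$. Our partition consists of the non-empty sets $P_i$, together with a singleton for each vertex outside $\bigcup_iB_i$.

By (a), for every $j\le p$,
\[
 \sum_{i\le j}(o_i-h)=w(\{B_1,\dots,B_j\})-|B_1\cup\dots\cup B_j|\le0 .
\]
Since the sizes $|B_i|$ are non-increasing, summation by parts gives
\[
 \sum_io_i|B_i|\le h\sum_i|B_i|\le2h\,w(\cB),
\]
where the last step uses $|B_i|>2h$. At most $o_i|B_i|$ edges lie inside $B_i$ but not inside $P_i$. Together with (b), this shows that at most $2h(n-h)$ edges join different parts.
\end{proof}

We shall use two elementary facts. A $k$-connected graph stays $k$-connected when we add a vertex with at least $k$ neighbours in it. The union of two $k$-connected graphs with at least $k$ common vertices is $k$-connected.

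\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $n\ge100r^3h$. Suppose that, in some $r$-colouring of $K_n$, every monochromatic $k$-connected subgraph has fewer than $(n-h)/q$ vertices.

Let $\cP_c$ be the partition given by Lemma~\ref{LEM:partition} for $G_c$. All parts have size at most $n/q$. A missing pair is an edge, of some colour $c$, that joins different parts of $\cP_c$. So the number of missing ordered pairs is at most
\[
 2r\cdot2hn\le\frac{n^2}{25r^2},
\]
and Theorem~\ref{THM:partitions} applies.

Let $Z$ be the set of vertices that, in at least one partition, lie in no line. Then $|Z|\le4n/(25r)$. The $q$ lines of a partition cover all vertices outside $Z$, and each has size at most $n/q$. Hence every line $L$ satisfies
\begin{equation}\label{EQ:line_size}
 |L|\ge\frac nq-|Z|\ge\frac{21n}{25q}.
\end{equation}
In particular, a line $L$ of $\cP_c$ is not a singleton, so it is contained in a $k$-connected subgraph of $G_c$. Let $\widehat L$ be the vertex set of a largest such subgraph. By maximality, a vertex outside $\widehat L$ has at most $h$ neighbours of colour $c$ in $L$.

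For a vertex $x$, let $\cL_x$ be the family of all lines $L$ with $x\in\widehat L$.

\begin{claim}\label{CLAIM:cover}
For every vertex $x$, either $|\cL_x|\ge r$, or $\cL_x$ is the family of all lines of one partition.
\end{claim}

\begin{proof}
Consider a vertex $y\notin Z$ that lies in no member of $\cL_x$. Then $y\ne x$, since every line containing $x$ belongs to $\cL_x$. Let $c$ be the colour of $xy$, and let $L$ be the line of $\cP_c$ containing $y$. As $L\notin\cL_x$, we have $x\notin\widehat L$, so $y$ is one of at most $h$ neighbours of $x$ in $L$ of colour $c$. There are $rq$ lines, and so there are at most $rqh$ such vertices $y$.

Thus the number of vertices not covered by $\cL_x$ is at most
\[
 |Z|+rqh\le\frac{4n}{25r}+\frac{n}{100r}<\frac n{5r}.
\]
The claim now follows from Theorem~\ref{THM:partitions}(ii).
\end{proof}

\begin{claim}\label{CLAIM:hubs}
For each $c$, there are at most $h$ vertices $x$ such that $\cL_x$ is the family of all lines of $\cP_c$.
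\end{claim}

\begin{proof}
Take two distinct lines $L,L'$ of $\cP_c$. All the vertices in question lie in $\widehat L\cap\widehat{L'}$. If there were $k$ of them, then $G_c[\widehat L\cup\widehat{L'}]$ would be $k$-connected. By~\eqref{EQ:line_size} it would have at least $|L|+|L'|>n/q$ vertices, contrary to our assumption.
\end{proof}

By the two claims, $|\cL_x|\ge r$ for all but at most $rh$ vertices $x$, and $|\cL_x|=r-1$ for each exception. Summing over the $rq$ lines, we get
\[
 \sum_L|\widehat L|=\sum_x|\cL_x|\ge rn-rh .
\]
So some line has $|\widehat L|\ge(n-h)/q$, a contradiction. This proves the lower bound.

Under the arithmetic hypotheses of Conjecture~\ref{CONJ:LMP}, the matching upper bound is the case $t=0$ of Proposition~\ref{PROP:construction}.
\end{proof}

\section{Proof of Theorem~\ref{THM:degree}}\label{SEC:Degree}

\begin{proof}[Proof of Theorem~\ref{THM:degree}]
Suppose that all monochromatic components have fewer than $n/q$ vertices. Let $\cP_c$ be the partition of $V(G)$ into the components of $G_c$. The two vertices of a missing pair are non-adjacent in $G$, so there are at most $n^2/(25r^2)$ missing ordered pairs, and Theorem~\ref{THM:partitions} applies. As before, let $Z$ be the set of vertices that, in at least one partition, lie in no line.

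The lines of $\cP_1$ contain fewer than $n$ vertices in total, so some vertex $x$ lies in none of them. Let $\cL$ be the family of lines containing $x$. It has at most $q$ members, and no two come from the same partition. Since $q\ge2$, it is not the family of all lines of one partition.

If $y\notin Z$ is joined to $x$ by an edge of colour $c$, then the component of $G_c$ containing $x$ and $y$ is a line, and it belongs to $\cL$. Therefore the number of vertices not covered by $\cL$ is at most
\[
 |Z|+n-d_G(x)\le\frac{4n}{25r}+\frac{n}{25r^2}<\frac n{5r}.
\]
This contradicts Theorem~\ref{THM:partitions}(ii).
\end{proof}

\section*{Declaration on the use of AI}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{BG08}
B.~Bollob\'as and A.~Gy\'arf\'as.
Highly connected monochromatic subgraphs.
\emph{Discrete Math.}, 308:1722--1725, 2008.

\bibitem{DK23}
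L.~DeBiasio and R.~A. Krueger.
A note about monochromatic components in graphs of large minimum degree.
\emph{Discuss. Math. Graph Theory}, 43, 2023.

\bibitem{DKS20}
L.~DeBiasio, R.~A. Krueger, and G.~N. S\'ark\"ozy.
Large monochromatic components in multicolored bipartite graphs.
\emph{J. Graph Theory}, 94, 2020.

\bibitem{Fur81}
Z.~F\"uredi.
Maximum degree and fractional matchings in uniform hypergraphs.
\emph{Combinatorica}, 1:155--162, 1981.

\bibitem{FL21}
Z.~F\"uredi and R.~Luo.
Large monochromatic components in almost complete graphs and bipartite graphs.
\emph{Electron. J. Combin.}, 28(2), 2021.

\bibitem{Gya77}
A.~Gy\'arf\'as.
Partition coverings and blocking sets in hypergraphs (in Hungarian).
\emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.}, 71, 1977.

\bibitem{Gya11}
A.~Gy\'arf\'as.
Large monochromatic components in edge colorings of graphs: a survey.
In \emph{Ramsey Theory: Yesterday, Today, and Tomorrow}, pages 77--96. Birkh\"auser, 2011.

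\bibitem{GS17}
A.~Gy\'arf\'as and G.~N. S\'ark\"ozy.
Large monochromatic components in edge colored graphs with a minimum degree condition.
\emph{Electron. J. Combin.}, 24(3), 2017.

\bibitem{HHLZZ26}
J.~Hou, X.~Hou, X.~Liu, J.~Zeng, and Y.~Zhang.
A note on the $t$-partite link problem of F\"uredi.
arXiv:2605.11049, 2026.

\bibitem{LMP09}
H.~Liu, R.~Morris, and N.~Prince.
Highly connected monochromatic subgraphs of multicolored graphs.
\emph{J. Graph Theory}, 61:22--44, 2009.

\bibitem{LWX}
C.~Lo, H.~Wu, and Q.~Xie.
Monochromatic $k$-connected subgraphs in $2$-edge-colored complete graphs.
Preprint, 2020.

\bibitem{Mad72}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte.
\emph{Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\end{thebibliography}
\end{document}
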